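\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumptions}{Assumptions}
\renewcommand{\theassumptions}{\Alph{assumptions}}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sign}}
\allowdisplaybreaks

\begin{document}
\title[Root-$n$ estimation of long-memory volatility]{Root-$n$ estimation of
long-memory volatility with an unobserved past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ consecutive returns from a linear or generalized quadratic ARCH
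process whose volatility is driven by the non-summable weights $cj^{d-1}$,
$0<d<1/2$. Quasi-maximum likelihood is root-$n$ consistent if the infinite past
is available, but for its computable versions only rates slower than $n^{1/2-d}$
are known. We treat the missing past as a drift and annihilate it by a
transformation that preserves the martingale structure. For every $d<1/2$, and
under four moments, the resulting estimator of all parameters except the level
is asymptotically normal at rate $\sqrt n$. Its covariance matrix is that of the
estimator that knows the infinite past. The level is estimated at rate
$n^{1/2-d}$. For the Gaussian quadratic ARCH model, we prove that no estimator
of the level improves this exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Squared asset returns have slowly decaying autocorrelations and respond
asymmetrically to past returns. A stationary model with both features is
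\begin{equation}\label{model}
r_t=\sigma_t\zeta_t,\qquad
\sigma_t^2=\nu+\sum_{k\ge0}\gamma^k\lambda_{t-k}^2,\qquad
\lambda_t=a+\sum_{j\ge1}b_jr_{t-j},\qquad b_j=cj^{d-1},
\end{equation}
where the $\zeta_t$ are standardized i.i.d.\ innovations and $0<d<1/2$. The case
$\nu=\gamma=0$, $\sigma_t=\lambda_t$ is the linear ARCH (LARCH) model of
\citet{Rob91} and \citet{GRS}. The case $\nu>0$ is the generalized quadratic
ARCH (GQARCH) model of \citet{DGS} and \citet{GS}. We call $a$ the \emph{level}
and $\theta=(c,d,\nu,\gamma)$ the \emph{dynamic parameter}.

This paper asks whether these parameters can be estimated at rate $\sqrt n$ from
$r_1,\dots,r_n$. The obstacle is that $\lambda_t$ contains the unobserved term
\begin{equation}\label{R}
R_t:=\sum_{k\ge0}b_{t+k}r_{-k}.
\end{equation}
The weights are square summable but not summable, and $R_t$ is of order
$t^{d-1/2}$. Hence $n^{-1/2}\sum_{t\le n}R_t$ has variance of exact order
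$n^{2d}$. Setting the presample to zero thus perturbs the normalized score by a
diverging amount, however small $d$ is.

The general theory of quasi-maximum likelihood with infinite memory does not
reach this case, since it needs weights that decay faster than $j^{-3/2}$
\citep{RZ,BW}. \citet{FZ} study LARCH models with short memory. The closest work
is that of \citet{BS}, for LARCH, and of \citet{GSS}, for GQARCH. Both prove a
root-$n$ central limit theorem for an estimator that uses the infinite past. For
a computable version, they retain only the last $n^\beta$ terms of the
quasi-likelihood, with $\beta<1-2d$, and obtain the rate $n^{\beta/2}$. At
$d=0.4$ this is slower than $n^{0.1}$. For LARCH, \citet{Bardet} reports a
root-$n$ rate, also under long memory, for least squares applied to absolute
values. That work covers neither $\nu>0$ nor $\gamma>0$, and its limit covariance
is not the quasi-likelihood one.\footnote{We do not use that result. As far as
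the level is concerned, we cannot reconcile it with the order of $\sum_tR_t$
given above. Theorem~\ref{thm:lower} does not decide this point, because it
requires $\nu>0$.}

We show that the answer differs between the two groups of parameters. The
dynamic parameter, which includes the memory parameter $d$, can be estimated at
rate $\sqrt n$ for every $d<1/2$, in both models. The covariance matrix is the
same as with the infinite past, and four moments suffice, where \citet{GSS} use
five. The level can be estimated at rate $n^{1/2-d}$. In the Gaussian GQARCH
model, no estimator of the level has a larger exponent. A root-$n$ theorem for
the full parameter vector is therefore false in that model.

The main idea comes from the goodness-of-fit tests for point processes of
\citet{BCL}. They split a compensated process into a martingale and a drift with
an unknown random coefficient. They then remove the drift by the innovation
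transformation of \citet{Khm}, which leaves a martingale. Their drift is due to
parameter estimation, whereas ours is due to the presample. Its coefficient
varies over time, and its direction is revealed one step at a time. We handle
this by writing their transformation as a feedback rule for predictable weights
and making that rule nonlinear. No mixing condition and no rate in the ergodic
theorem are needed.

Several other ingredients have precedents. The discrete form of the
transformation is the forward demeaning of \citet{AB}. \citet{DMST} use
recursively built predictable weights to debias least squares, and \citet{SW}
cap a running imbalance in sequential design. The final estimator is a one-step
estimator based on an orthogonalized score. The lower bound couples two
solutions by shifting the noise, a device that \citet{Hairer} applies to
equations with long memory.

Section~\ref{sec:setup} gives the setup. Section~\ref{sec:main} constructs the
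estimating function and states the central limit theorem.
Section~\ref{sec:alg} summarizes the procedure. Section~\ref{sec:level} treats
the level, and Section~\ref{sec:concl} lists the remaining questions. All proofs
are in the Appendix.

\section{Problem setup and assumptions}\label{sec:setup}
Let $\F_t:=\sigma(\zeta_s:s\le t)$. We observe $r_1,\dots,r_n$ from
\eqref{model}, with true parameters $\theta_0$ and $a_0$.

\begin{assumptions}\label{assA}\phantom.
\begin{enumerate}[label=(\roman*)]
\item The $\zeta_t$ are i.i.d.\ with a continuous distribution function, mean
zero and unit variance.
\item $\sigma_t$ is a fixed measurable function of
$(\zeta_{t-1},\zeta_{t-2},\dots)$, and $0<\E r_0^4<\infty$.
\end{enumerate}
\end{assumptions}

Thus $(r_t)$ is a stationary ergodic martingale difference sequence, and
$\tau^2:=\operatorname{Var}(\zeta_0^2)\in(0,\infty)$. Such solutions exist if
$\E\zeta_0^4<\infty$, $\nu+a^2>0$ and $c$ is small enough; see \citet{GRS} and
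\citet{GS}.

\begin{assumptions}\label{assB}\phantom.
\begin{enumerate}[label=(\roman*)]
\item The parameters $c,d,\nu,\gamma,a$ range over compact intervals in
$(0,\infty)$, $(0,1/2)$, $[0,\infty)$, $(0,1)$ and $\mathbb R$, respectively.
Either of $\nu$ and $\gamma$ may instead be known, possibly equal to zero, and
is then dropped from $\theta$.
\item The true parameter is an interior point of the resulting set
$\Theta\times\A\subset\mathbb R^p\times\mathbb R$.
\item A constant $\epsilon\ge0$ is chosen such that $\nu+\epsilon>0$ on $\Theta$.
\end{enumerate}
\end{assumptions}

For GQARCH one may take $\epsilon=0$. For LARCH, $\epsilon>0$ is the
regularization of \citet{BS}. For $\vartheta=(\theta,m)\in\Theta\times\A$, define
the computable quantities
\[
u_t(\theta):=\sum_{j=1}^{t-1}cj^{d-1}r_{t-j},\qquad
s_t(\vartheta):=\nu+\sum_{k=0}^{t-1}\gamma^k\bigl(m+u_{t-k}(\theta)\bigr)^2,
\]
and the quasi-likelihood contrast
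\[
\ell_t(\vartheta):=\log\bigl(s_t(\vartheta)+\epsilon\bigr)
+\frac{r_t^2+\epsilon}{s_t(\vartheta)+\epsilon}.
\]
Write $u_t^\circ,s_t^\circ,\ell_t^\circ$ for the stationary versions, in which
all sums run to infinity. Then $\sigma_t^2=s_t^\circ(\vartheta_0)$, where
$\vartheta_0:=(\theta_0,a_0)$. Put $g_t:=\partial_\theta s_t^\circ(\vartheta_0)$
and $h_t:=\partial_ms_t^\circ(\vartheta_0)$, and let
\[
\kappa:=\frac{\E[g_0h_0/(\sigma_0^2+\epsilon)^2]}{\E[h_0^2/(\sigma_0^2+\epsilon)^2]},
\qquad z_t:=\frac{g_t-\kappa h_t}{(\sigma_t^2+\epsilon)^2},
\]
so that $\E[z_0h_0]=0$. Finally, set
\begin{equation}\label{V}
A:=\E[z_0g_0^\top],\qquad B:=\tau^2\,\E[\sigma_0^4z_0z_0^\top],\qquad
V:=A^{-1}BA^{-1}.
\end{equation}

\begin{remark}\label{rem:oracle}
The matrix $V$ is the benchmark. Let $\dot s:=(g_0^\top,h_0)^\top$,
$H:=\E[\dot s\dot s^\top/(\sigma_0^2+\epsilon)^2]$ and
$G:=\tau^2\E[\sigma_0^4\dot s\dot s^\top/(\sigma_0^2+\epsilon)^4]$. The
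uncomputable minimizer of $\sum_{t\le n}\ell_t^\circ$ has limit covariance
$H^{-1}GH^{-1}$. The first $p$ rows of $H^{-1}$ are $A^{-1}(I_p,-\kappa)$, so $V$
is the $\theta$-block of this matrix. For Gaussian innovations and $\epsilon=0$,
it is the $\theta$-block of the inverse Fisher information given the infinite
past.
\end{remark}

We write $\|\cdot\|_q$ for the $L^q(\PP)$-norm and $C$ for constants that do not
depend on $n$ or $t$.

\section{An estimating function free of the presample}\label{sec:main}
Assumptions~\ref{assA}--\ref{assB} are in force throughout this section. The
construction has four steps.
\begin{enumerate}
\item[(1.)] We show that the presample acts as a slowly varying level.
\item[(2.)] We estimate $\theta$ and this level predictably, to an accuracy of
about $n^{-1/3}$. This makes the errors of second order negligible.
\item[(3.)] We transform the instruments so that the first-order effect of the
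level is annihilated.
\item[(4.)] We take one Newton step and derive its limit.
\end{enumerate}

\subsection{The presample as a drift}
Let $m_t:=a_0+R_t$, so that $\lambda_t=m_t+u_t(\theta_0)$. The whole path
$(m_t)_{t\ge1}$ is $\F_0$-measurable.

\begin{proposition}\label{prop:drift}
We have $\|R_t\|_4\le Ct^{d_0-1/2}$ and $\|R_{t+1}-R_t\|_4\le Ct^{d_0-3/2}$.
Moreover, if $|t-t'|\le t/2$, then
\begin{equation}\label{approx}
\|\sigma_t^2-s_t(\theta_0,m_{t'})\|_2\le C(1+|t-t'|)\,t^{d_0-3/2}.
\end{equation}
\end{proposition}

\subsection{Tracking the drift}
Let
\[
n_0:=\lfloor n/\log n\rfloor,\qquad N:=\lfloor n^{2/3}\rfloor,\qquad
M:=\sqrt{\log n},\qquad K:=\lfloor(n-n_0)/N\rfloor.
\]
Put $t_k:=n_0+kN$ and $I_k:=\{t_k-N+1,\dots,t_k\}$ for $0\le k\le K$. The main
sample is $\T:=I_2\cup\dots\cup I_K$, and $|\T|/n\to1$. For a sequence $(x_t)$,
write $|x|_n^2:=n^{-1}\sum_{t\in\T}|x_t|^2$.

Let $\tilde\vartheta=(\tilde\theta,\tilde m)$ minimize $\sum_{t\in I_0}\ell_t$
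over $\Theta\times\A$. Let $\tilde\kappa$ be obtained from $\kappa$ by replacing
expectations by averages over $I_0$, and $s_t^\circ$ and its derivatives by those
of $s_t$ at $\tilde\vartheta$.

Put $\tilde h_t:=\partial_ms_t(\tilde\vartheta)$. For a set $I$ of times after
$n_0$, define
\[
F_I(\theta,m):=\frac1{|I|}\sum_{t\in I}\sgn(\tilde h_t)
\bigl(s_t(\theta,m)-r_t^2\bigr).
\]
Let $\hat m_I(\theta)$ minimize $|F_I(\theta,\cdot)|$ over
$\{m\in\A:|m-\tilde m|\le1/\log n\}$. Call $I$ \emph{informative} if
$|I|^{-1}\sum_{t\in I}|\tilde h_t|\ge1/M$.

For $t\in I_k$ with $k\ge2$, set $\hat m_t:=\hat m_{I_{k-1}}(\tilde\theta)$, and
let $\chi_t$ be the indicator that $I_{k-1}$ is informative. Denote by
$\hat s_t,\hat g_t,\hat h_t$ the values of $s_t,\partial_\theta s_t,\partial_ms_t$
at $(\tilde\theta,\hat m_t)$. All of these are $\F_{t-1}$-measurable.\footnote{All
minimizers are chosen measurably. If a denominator vanishes, or a matrix to be
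inverted is singular, any fixed value may be used.}

\begin{proposition}\label{prop:pilot}
As $n\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $|\tilde\theta-\theta_0|+|\tilde m-m_{n_0}|=O_\PP(n^{-1/3})$, and
$\tilde\kappa\to\kappa$ in probability;
\item $|\hat s-\sigma^2|_n+|\hat g-g|_n+|\hat h-h|_n=O_\PP(1/\log n)$;
\item $\sum_{t\in\T}(1-\chi_t)=o_\PP(n)$ and
$\sum_{t\in\T}\chi_t(\hat m_t-m_t)^2=O_\PP(M^2n^{1/3})$.
\end{enumerate}
\end{proposition}

\subsection{Annihilating the drift}
In discrete time, the transformation of \citet{BCL} replaces a residual $e_t$ by
$e_t-(n-t+1)^{-1}\sum_{s=t}^ne_s$. Summing the transformed residuals against
instruments $v_t$ gives $\sum_tw_te_t$, where the partial sums
$S_t=w_1+\dots+w_t$ satisfy
\begin{equation}\label{bridge}
S_t=\frac{n-t}{n-t+1}\,(S_{t-1}+v_t),\qquad S_0=0.
\end{equation}
The weights are predictable whenever the instruments are, so martingale
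differences remain martingale differences. Since $S_n=0$, a constant drift is
removed exactly.

Our residual $r_t^2-\hat s_t$ has drift $\hat h_t(m_t-\hat m_t)$, whose
coefficient is not constant. To remove it, we keep \emph{all} partial sums of
$w_t\hat h_t$ small. We therefore replace the shrinkage in \eqref{bridge} by the
projection $\Pi$ onto $[-M,M]^p$. For $t\in\T$, let
\[
\hat z_t:=\frac{\hat g_t-\tilde\kappa\hat h_t}{(\hat s_t+\epsilon)^2},\qquad
\bar z_t:=\chi_t\one\{|\hat z_t|\le M\}\,\hat z_t,
\]
and, starting from $S_{t_1}=0$,
\begin{equation}\label{clip}
S_t:=\Pi\bigl(S_{t-1}+\bar z_t\hat h_t\bigr),\qquad
w_t:=(S_t-S_{t-1})/\hat h_t.
\end{equation}
If $\hat h_t=0$, put $w_t:=\bar z_t$. The vector $w_t$ is $\F_{t-1}$-measurable.
Each of its coordinates is the corresponding coordinate of $\bar z_t$ times a
number in $[0,1]$. In particular, $|w_t|\le M$.

\begin{proposition}\label{prop:kill}
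As $n\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{t\in\T}w_t\hat h_t(m_t-\hat m_t)=O_\PP(n^{1/3})$;
\item $|w-z|_n+|(w-z)\sigma^2|_n\to0$ in probability.
\end{enumerate}
\end{proposition}

Part (i) says that the drift is removed, and part (ii) that its removal costs no
information to first order.

\subsection{The central limit theorem}
Let $\hat A:=n^{-1}\sum_{t\in\T}w_t\hat g_t^\top$ and
$\hat B:=n^{-1}\sum_{t\in\T}w_tw_t^\top(r_t^2-\hat s_t)^2$. Define
\begin{equation}\label{est}
\hat\theta:=\tilde\theta+\hat A^{-1}\frac1n\sum_{t\in\T}w_t(r_t^2-\hat s_t),
\qquad \hat V:=\hat A^{-1}\hat B(\hat A^{-1})^\top.
\end{equation}

\begin{theorem}\label{thm:clt}
Under Assumptions~\ref{assA}--\ref{assB}, for every $d_0\in(0,1/2)$,
\[
\sqrt n(\hat\theta-\theta_0)\stackrel d\longrightarrow\mathcal N(0,V),
\]
where $V$ is the positive definite matrix in \eqref{V}. Moreover, $\hat V\to V$
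in probability.
\end{theorem}

\section{Estimation and inference procedure}\label{sec:alg}
Algorithm~\ref{alg} collects the steps. None of its tuning sequences depends on
$d_0$. By Theorem~\ref{thm:clt}, its intervals have asymptotic coverage
$1-\alpha$.

\begin{algorithm}[H]
\caption{Root-$n$ inference on the dynamic parameter}\label{alg}
\begin{flushleft}
\textbf{Input:} Returns $r_1,\dots,r_n$, the constant $\epsilon$ and a
significance level $\alpha$

\textbf{Output:} Estimates and confidence intervals for the coordinates of
$\theta$
\end{flushleft}
\begin{enumerate}[label=\textit{(\roman*)}]
\item Compute $\tilde\vartheta$ and $\tilde\kappa$ on the block $I_0$.
\item For $k=2,\dots,K$, estimate the level on $I_{k-1}$, and use it to compute
$\hat s_t,\hat g_t,\hat h_t$ on $I_k$.
\item Run the recursion \eqref{clip} to obtain the weights $w_t$.
\item Compute $\hat\theta$ and $\hat V$ from \eqref{est}.
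\item Report $\hat\theta_i\pm\Phi^{-1}(1-\alpha/2)(\hat V_{ii}/n)^{1/2}$, where
$\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{algorithm}

\section{The level}\label{sec:level}
The transformation removes $a_0$ together with $R_t$, so the level needs its own
estimator. Let $\hat a:=\hat m_I(\hat\theta)$ with $I:=\{t:n/2<t\le n\}$, where
$\hat\theta$ is first projected onto $\Theta$.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{assA}--\ref{assB}, $\hat a-a_0=O_\PP(n^{d_0-1/2})$.
\end{theorem}

One might hope to do much better by extrapolating the smooth path $m_t$ to
$t=\infty$. The next theorem excludes any polynomial gain, even when $\theta$ is
known. Fix $\theta$ with $\nu>0$ and $q:=\sum_jb_j^2/(1-\gamma)<1$; the latter
condition is necessary for a finite variance. For each $a$, equation
\eqref{model} then has a unique stationary causal solution in $L^2$ with
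$\sigma_t>0$. Let $P_a^n$ be the law of $(r_1,\dots,r_n)$ under this solution.

\begin{theorem}\label{thm:lower}
Let the innovations be standard normal, $\nu>0$ and $q<1$. For every $\eta>0$,
\begin{equation}\label{tv}
\sup_{a\in\mathbb R}\ \sup_{|\delta|\le n^{d-1/2-\eta}}
\|P_a^n-P_{a+\delta}^n\|_{\mathrm{TV}}\longrightarrow0.
\end{equation}
Consequently, for any estimators $\check a_n$ and any $\eta>0$, the set of $a$
for which $n^{1/2-d+\eta}(\check a_n-a)$ is tight under $P_a^n$ has Lebesgue
measure zero.
\end{theorem}

\begin{remark}
The proof steers a drift to zero, as \eqref{bridge} does, but now the steering
is done by the innovations of the remote past. A small shift of these
innovations offsets the change of level. It also changes later volatilities,
which creates a new and smaller error. A finite number of corrections, on
shrinking time scales, makes the two samples indistinguishable.
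\end{remark}

\section{Concluding remarks}\label{sec:concl}
In the Gaussian GQARCH model, the unobserved past costs nothing for the dynamic
parameter, and it lowers the best exponent for the level from $1/2$ to $1/2-d$.
The two upper bounds also hold for LARCH and for non-Gaussian innovations.

Three questions remain. First, Theorem~\ref{thm:lower} needs $\nu>0$, because
its proof divides by the volatility. We have not proved a lower bound for the
LARCH level. Second, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the
exponent, but leave room for a subpolynomial gain. Third, the tuning sequences
were chosen to keep the proofs short. We have not studied the finite-sample
behavior of Algorithm~\ref{alg}.

\section*{Appendix: Proofs}
We use four standard results.
\begin{enumerate}[label=(F\arabic*)]
\item By the inequalities of Burkholder and Minkowski,
$\|\sum_j\beta_jr_{t-j}\|_4\le C(\sum_j\beta_j^2)^{1/2}$ for all constants
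$\beta_j$.
\item Averages of a stationary ergodic sequence of continuous functions on a
compact set, with integrable supremum, converge uniformly to their mean, almost
surely \citep{Rao}.
\item If a sequence of locally square integrable martingales has predictable
variation $o_\PP(n)$, then its terminal value is $o_\PP(\sqrt n)$ and its sum of
squared increments is $o_\PP(n)$. This follows from Lenglart's inequality
\citep[Lemma~I.3.30]{JS}.
\item Normalized sums of stationary ergodic square integrable martingale
differences are asymptotically normal, with the covariance of one term
\citep[Theorem~18.3, with the Cram\'er--Wold device]{Bil}.
\end{enumerate}
Put $\xi_t:=r_t^2-\sigma_t^2=\sigma_t^2(\zeta_t^2-1)$. These are martingale
differences in $L^2$. Suprema over $\vartheta$ are taken over $\Theta\times\A$.

\section*{Proofs of Section~\ref{sec:main}}
\subsection*{Step 1: The presample as a drift}
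\begin{proof}[Proof of Proposition~\ref{prop:drift}]
The first two bounds follow from (F1), since $|b_{j+1}-b_j|\le Cj^{d_0-2}$. For
$k<t$,
\[
m_{t'}+u_{t-k}(\theta_0)=\lambda_{t-k}+R_{t'}-R_{t-k}.
\]
The norm $\|R_{t'}-R_{t-k}\|_4$ is bounded, and for $k\le t/2$ it is at most
$C(k+|t-t'|)t^{d_0-3/2}$. Square, multiply by $\gamma_0^k$ and sum, using the
Cauchy--Schwarz inequality. The terms with $k>t/2$, including those of
$\sigma_t^2$ with $k\ge t$, contribute at most $C\gamma_0^{t/2}$ in $L^2$. This
gives \eqref{approx}.
\end{proof}

Since $R_t\to0$ in $L^4$, it follows that
\begin{equation}\label{TVR}
\sup_{t\ge n_0/2}|R_t|\le\sum_{t\ge n_0/2}|R_{t+1}-R_t|=O_\PP(n_0^{d_0-1/2}).
\end{equation}
We also note that $Nn_0^{d_0-3/2}=o(n^{-1/3})$, because $d_0<1/2$.

\begin{lemma}\label{lem:env}
There are $\F_{t-1}$-measurable variables $D_t\ge1$, bounded in $L^2$, and a
constant $\rho>0$, such that for all $\vartheta$ and all derivatives
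$\partial^\alpha$ of order at most two,
\[
|\partial^\alpha s_t|\le D_t,\qquad
|\partial_\vartheta s_t|^2\le(s_t+\epsilon)D_t,\qquad
\bigl\|\sup_\vartheta|\partial^\alpha(s_t-s_t^\circ)|\bigr\|_2\le Ct^{-\rho}.
\]
The first two bounds also hold for $s_t^\circ$. Moreover,
$0\le\partial_m^2s_t\le C$.
\end{lemma}
\begin{proof}
The supremum of a smooth function of $d$ is at most its absolute value at one
point plus the integral of its absolute derivative. Let $\bar d<1/2$ be the
largest admissible $d$, and take $0<\rho<1/2-\bar d$. By (F1), the series
$u_t^\circ$ and its derivatives converge uniformly in $\theta$, in $L^4$. The
suprema of $u_t$, $u_t^\circ$ and their derivatives are bounded in $L^4$, and
those of the differences are $O(t^{-\rho})$ in $L^4$.

Apart from $\nu$, each $\partial^\alpha s_t$ is a sum of products of two such
variables (or constants), with coefficients that decay geometrically in $k$.
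This gives the first and third bounds.

For the second bound, apply the Cauchy--Schwarz inequality. A derivative in $m$,
$c$ or $d$ is at most
$2s_t^{1/2}(\sum_k\gamma^k\{\partial(m+u_{t-k})\}^2)^{1/2}$ in absolute value.
The derivative in $\gamma$ is at most
$s_t^{1/2}(\sum_kk^2\gamma^{k-2}(m+u_{t-k})^2)^{1/2}$, and that in $\nu$ is one.
The suprema of the sums are bounded in $L^2$. Finally,
$\partial_m^2s_t=2\sum_{k<t}\gamma^k$.
\end{proof}

\begin{lemma}\label{lem:id}
We have $h_t\ne0$ a.s. If $s_t^\circ(\vartheta)=\sigma_t^2$ a.s., then
$\vartheta=\vartheta_0$. The matrices $H$, $G$, $A$ and $V$ are positive
definite.
\end{lemma}
\begin{proof}
On $\{\sigma_{t-1}\ne0\}$, the conditional law of $r_{t-1}$ given $\F_{t-2}$ is
continuous. On that event, $\lambda_t\neq0$ and hence $\sigma_t\ne0$, a.s. By
stationarity, $\{\sigma_t\ne0\}$ is invariant, and by ergodicity it has
probability one. Thus a polynomial in $r_{t-1}$ with $\F_{t-2}$-measurable
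coefficients is a.s.\ nonzero wherever one of its coefficients is nonzero. This
applies to $h_t$, which is $2c_0r_{t-1}$ plus an $\F_{t-2}$-measurable variable.

Put $l_t(\vartheta):=m+c\sum_{j\ge2}j^{d-1}r_{t-j}$. Then $s_t^\circ(\vartheta)$
is $(cr_{t-1}+l_t(\vartheta))^2$ plus an $\F_{t-2}$-measurable variable. Suppose
that $s_t^\circ(\vartheta)=s_t^\circ(\vartheta_0)$. Comparing the coefficients of
$r_{t-1}^2$ and $r_{t-1}$ gives $c=c_0$ and $l_t(\vartheta)=l_t(\vartheta_0)$.
Since the $r_s$ are centered and orthogonal, $m=a_0$ and $d=d_0$. What remains is
$\nu-\nu_0+\sum_{k\ge1}(\gamma^k-\gamma_0^k)\lambda_{t-k}^2=0$. The coefficient
of $r_{t-2}^2$ gives $\gamma=\gamma_0$, and then $\nu=\nu_0$.

Now suppose that $v^\top\partial_\vartheta s_t^\circ(\vartheta_0)=0$ a.s. The
same comparisons give $v_c=0$, then
$v_m+v_dc_0\sum_{j\ge2}j^{d_0-1}(\log j)r_{t-j}=0$, so that $v_m=v_d=0$, and
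finally $v_\gamma=v_\nu=0$. Hence $H$ and $G$ are positive definite. So are $A$,
which is a Schur complement of $H$, and $V$, by Remark~\ref{rem:oracle}.
\end{proof}

\subsection*{Step 2: Tracking the drift}
\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
(i) With dots denoting derivatives in $\vartheta$,
\[
\dot\ell_t=\frac{\dot s_t(s_t-r_t^2)}{(s_t+\epsilon)^2},\qquad
\ddot\ell_t=\frac{\ddot s_t(s_t-r_t^2)}{(s_t+\epsilon)^2}
+\frac{\dot s_t\dot s_t^\top(2r_t^2+\epsilon-s_t)}{(s_t+\epsilon)^3}.
\]
By Lemma~\ref{lem:env}, $\ell_t$, $\ell_t^\circ$ and their first two derivatives
are bounded by $CD_t(1+r_t^2)$. This bound is uniformly integrable, because $D_t$
is bounded in $L^2$ and $r_t^2$ is stationary and in $L^2$. The same lemma shows
that $\sup_\vartheta|\partial^\alpha(\ell_t-\ell_t^\circ)|\to0$ in probability as
$t\to\infty$, and hence in $L^1$. By (F2) and stationarity, the average of
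$\partial^\alpha\ell_t$ over $I_0$ therefore converges to
$\E\partial^\alpha\ell_0^\circ$, uniformly in $\vartheta$ and in probability.

With $x:=(\sigma_0^2+\epsilon)/(s_0^\circ(\vartheta)+\epsilon)$, we have
$\E\ell_0^\circ(\vartheta)-\E\ell_0^\circ(\vartheta_0)=\E[x-1-\log x]$. By
Lemma~\ref{lem:id}, this is positive unless $\vartheta=\vartheta_0$. So
$\tilde\vartheta\to\vartheta_0$ in probability. The summands defining
$\tilde\kappa$ are bounded by $CD_t$, and the same uniform convergence gives
$\tilde\kappa\to\kappa$.

Next, evaluate the score at $(\theta_0,m_{n_0})$ on the $\F_0$-measurable event
$\{m_{n_0}\in\A\}$, whose probability tends to one. Write
\[
s_t-r_t^2=-s_t(\zeta_t^2-1)+(s_t-\sigma_t^2)\zeta_t^2.
\]
The first term contributes martingale differences that are bounded in $L^2$. By
\eqref{approx}, the second contributes $O(Nn_0^{d_0-3/2})$ in $L^1$. The average
score over $I_0$ is thus $O_\PP(n^{-1/3})$. With probability tending to one, the
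average score vanishes at $\tilde\vartheta$. On the segment between the two
points, the average Hessian converges uniformly to $H$. This proves (i).

(ii) By (i) and \eqref{TVR}, $|\tilde m-a_0|=o_\PP(1/\log n)$. Hence
$\max_t|(\tilde\theta,\hat m_t)-\vartheta_0|=O_\PP(1/\log n)$, and the claim
follows from Lemma~\ref{lem:env} and the mean value theorem. In the same way,
\begin{equation}\label{htilde}
\frac1n\sum_{n_0<t\le n}|\tilde h_t-h_t|\to0\quad\text{in probability.}
\end{equation}

(iii) Let $\mu:=\E|h_0|>0$, and let $n$ be so large that $1/M<\mu/4$. If $I_k$ is
not informative, then either the average of $|h_t|$ over $I_k$ is below $\mu/2$,
or that of $|\tilde h_t-h_t|$ exceeds $\mu/4$. The first event has a probability
that does not depend on $k$ and tends to zero. By \eqref{htilde}, the second
occurs for $o_\PP(K)$ blocks. This proves the first claim.

By (i) and \eqref{TVR}, with probability tending to one, all $m_t$ with
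$t\ge n_0$ lie in the interval over which $|F_I|$ is minimized. We work on this
event. If $I_k$ is informative and $n$ is large, then on that interval
\[
\partial_mF_{I_k}(\tilde\theta,m)\ge\frac1M-\frac C{\log n}\ge\frac1{2M}.
\]
By the minimizing property,
$|\hat m_{I_k}(\tilde\theta)-m_{t_k}|\le4M|F_{I_k}(\tilde\theta,m_{t_k})|$.
Furthermore,
\[
|F_{I_k}(\tilde\theta,m_{t_k})|\le
\Bigl|\frac1N\sum_{t\in I_k}\sgn(\tilde h_t)\xi_t\Bigr|
+|\tilde\theta-\theta_0|\frac CN\sum_{t\in I_k}D_t
+\frac1N\sum_{t\in I_k}|s_t(\theta_0,m_{t_k})-\sigma_t^2|.
\]
For $k\ge1$, the signs are predictable, so the first term is $O(N^{-1/2})$ in
$L^2$. The third is $O(Nn_0^{d_0-3/2})$ in $L^2$, by \eqref{approx}. Both bounds
are uniform in $k$. Together with (i), they give
$N\sum_{k\ge1}F_{I_k}(\tilde\theta,m_{t_k})^2=O_\PP(n^{1/3})$. Finally,
$\|m_t-m_{t_k}\|_2\le Cn^{-1/3}$ for $t\in I_{k+1}$. The second claim follows.
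\end{proof}

\subsection*{Step 3: Annihilating the drift}
We first show that the projection removes little from a centered sequence.

\begin{lemma}\label{lem:clip}
Let $(v_t)$ be real, stationary, ergodic and integrable, with mean zero. Suppose
that $\sum_{t\in\T}|v_{t,n}-v_t|=o_\PP(n)$. Let $S_{t_1}=0$, and let $S_t$ be the
projection of $S_{t-1}+v_{t,n}$ onto $[-M,M]$. Then
$\sum_{t\in\T}|S_{t-1}+v_{t,n}-S_t|=o_\PP(n)$.
\end{lemma}
\begin{proof}
Cut $\T$ into stretches of a fixed length $l$; the last may be shorter. On one
stretch, let $X$ be the sum of the $|v_{t,n}|$, and let $Y$ be the largest
absolute partial sum of the $v_{t,n}$. Define $X^\circ,Y^\circ$ likewise from
$v_t$, and let $Z$ be the sum of the $|v_{t,n}-v_t|$.

The amount removed on the stretch is always at most $X$. If $X<2M$, the path
cannot visit both endpoints of $[-M,M]$, so the projection acts at one endpoint
only. The amount removed is then the largest overshoot of the unprojected path,
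started from the same point, and this is at most $Y$. In all cases the amount is
at most
\[
Y+X\one\{X\ge2M\}\le Y^\circ+2X^\circ\one\{X^\circ\ge M\}+3Z.
\]
The terms $Z$ sum to $o_\PP(n)$. The sum of the other terms, divided by $n$, has
an expectation whose upper limit is at most $\E Y^\circ/l$, since $M\to\infty$.
By the ergodic theorem and uniform integrability, $\E Y^\circ/l\to0$ as
$l\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
(i) Put $f_t:=m_t-\hat m_t$. We have $w_t\hat h_t=S_t-S_{t-1}$ and
$|S_t|\le CM$. Summation by parts bounds the sum in question by
\[
CM\Bigl(\max_{t\in\T}|f_t|+\sum_{t,t+1\in\T}|f_{t+1}-f_t|\Bigr).
\]
The sequence $\hat m_t$ has at most $K$ jumps, each of size at most $2/\log n$.
By \eqref{TVR}, the bound is $O_\PP(M+MK/\log n)=O_\PP(n^{1/3})$.

(ii) All limits in this proof are in probability. We use the following fact,
which is proved by splitting according to whether $|x_t|$ exceeds a large
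constant:
\begin{equation}\label{UI}
\text{if $(x_t)$ is stationary in $L^2$, $|y_{t,n}|\le C$ and $|y|_n\to0$, then
$|xy|_n\to0$.}
\end{equation}
The functions $(s+\epsilon)^{-2}$ and $s(s+\epsilon)^{-2}$ are bounded and
Lipschitz on the range of $s_t$. Proposition~\ref{prop:pilot} and \eqref{UI}
therefore give
\begin{equation}\label{zhat}
|\hat z-z|_n+|\hat z\hat s-z\sigma^2|_n\to0.
\end{equation}
At most $n|\hat z|_n^2/M^2=o_\PP(n)$ indices have $|\hat z_t|>M$, and $o_\PP(n)$
have $\chi_t=0$. So \eqref{UI} also gives $|\bar z-z|_n\to0$.

Fix a coordinate and drop it from the notation. Write $w_t=\pi_t\hat z_t$ with
$\pi_t\in[0,1]$. Since $\E[z_0h_0]=0$, Lemma~\ref{lem:clip} applies with
$v_t=z_th_t$ and $v_{t,n}=\bar z_t\hat h_t$. It gives
$\sum_\T|(\bar z_t-w_t)\hat h_t|=o_\PP(n)$. By the convergence of $\hat z$,
$\bar z$ and $\hat h$, it follows that $\sum_\T(1-\pi_t)|z_th_t|=o_\PP(n)$.
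Because $h_t\ne0$ a.s., for every $\eta>0$ we have
\[
\frac1n\sum_{t\in\T}(1-\pi_t)\one\{z_t\ne0\}\le
o_\PP(1)+\frac1n\sum_{t\in\T}\one\{0<|z_th_t|\le\eta\}.
\]
The expectation of the last term is small for small $\eta$, so the left-hand
side tends to zero. By \eqref{UI}, $|(1-\pi)z|_n+|(1-\pi)z\sigma^2|_n\to0$. Now
\begin{align*}
w-z&=\pi(\hat z-z)-(1-\pi)z,\\
(w-z)\sigma^2&=w(\sigma^2-\hat s)+\pi(\hat z\hat s-z\sigma^2)-(1-\pi)z\sigma^2.
\end{align*}
The claim follows from \eqref{zhat} and from
$|w(\sigma^2-\hat s)|_n=O_\PP(M/\log n)$.
\end{proof}

\subsection*{Step 4: The central limit theorem}
\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Work on the event that $m_t\in\A$ for all $t\ge n_0$. Expanding
$s_t(\theta_0,m_t)$ around $(\tilde\theta,\hat m_t)$ gives
\[
r_t^2-\hat s_t=\xi_t+\hat g_t^\top(\theta_0-\tilde\theta)
+\hat h_t(m_t-\hat m_t)+\varrho_t.
\]
By Lemma~\ref{lem:env}, and in particular because $\partial_m^2s_t$ is bounded,
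\[
|\varrho_t|\le|\sigma_t^2-s_t(\theta_0,m_t)|
+CD_t^2|\tilde\theta-\theta_0|^2+C(\hat m_t-m_t)^2.
\]
Since $|w_t|\le M\chi_t$, Propositions~\ref{prop:drift} and~\ref{prop:pilot} give
$\sum_\T|w_t\varrho_t|=O_\PP(M^3n^{1/3})$. Insert the expansion into \eqref{est}.
The terms in $\tilde\theta-\theta_0$ cancel exactly, and
Proposition~\ref{prop:kill}(i) yields
\[
\hat A\sqrt n(\hat\theta-\theta_0)=\frac1{\sqrt n}\sum_{t\in\T}w_t\xi_t
+O_\PP(M^3n^{-1/6}).
\]
By Propositions~\ref{prop:pilot}(ii) and~\ref{prop:kill}(ii) and the ergodic
theorem, $\hat A\to A$ in probability. The martingale $\sum_\T(w_t-z_t)\xi_t$ has
predictable variation with trace $\tau^2n|(w-z)\sigma^2|_n^2=o_\PP(n)$. By (F3),
we may replace $w_t$ by $z_t$ in the display. The $z_t\xi_t$ are stationary
ergodic martingale differences with covariance $B$, so (F4) gives the normal
limit.

Finally, again by (F3),
\[
|w(r^2-\hat s)-z\xi|_n\le|w(\sigma^2-\hat s)|_n+|(w-z)\xi|_n\to0
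\]
in probability. Hence $\hat B\to B$ and $\hat V\to V$.
\end{proof}

\section*{Proofs of Section~\ref{sec:level}}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With probability tending to one, $a_0$ lies in the interval over which
$|F_I(\hat\theta,\cdot)|$ is minimized. By Lemma~\ref{lem:env} and
\eqref{htilde}, $\partial_mF_I(\hat\theta,m)\to\E|h_0|>0$ in probability,
uniformly on that interval. So $|\hat a-a_0|=O_\PP(|F_I(\hat\theta,a_0)|)$. On
the event that $m_t\in\A$ for all $t\in I$, the quantity $|F_I(\hat\theta,a_0)|$
is at most
\[
\Bigl|\frac1{|I|}\sum_{t\in I}\sgn(\tilde h_t)\xi_t\Bigr|
+\frac1{|I|}\sum_{t\in I}\Bigl(CD_t\bigl(|\hat\theta-\theta_0|+|R_t|\bigr)
+|s_t(\theta_0,m_t)-\sigma_t^2|\Bigr).
\]
By Theorem~\ref{thm:clt} and Proposition~\ref{prop:drift}, this is
$O_\PP(n^{d_0-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $\|\cdot\|$ is the $L^2(\PP)$-norm, $n$ is large, and constants depend only
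on $\theta$ and $\eta$. If $\sigma_t$ and $\sigma_t'$ are computed from two
sequences $\lambda$ and $\lambda'$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{lip}
(\sigma_t'-\sigma_t)^2\le\sum_{k\ge0}\gamma^k(\lambda_{t-k}'-\lambda_{t-k})^2.
\end{equation}
In particular, \eqref{model} defines a contraction with constant $\sqrt q$ on
stationary predictable volatility sequences in $L^2$. This gives the existence
and uniqueness stated before the theorem.

\smallskip\noindent\emph{(a) The coupling.}
Put $\beta:=(1/2-d)/2$, $i_*:=\lceil2/\beta\rceil$, $\alpha:=\eta/(i_*+1)$ and
$J:=\lceil2/\alpha\rceil$. Define the time scales
\[
L_i:=\lfloor n^{1+(i_*+1-i)\alpha}\rfloor\quad(0\le i\le i_*),\qquad
L_{-1}:=\infty.
\]
Let $r$ be the stationary solution with level $a$. Up to time $-2L_0$, let $r'$
be the stationary solution with level $a+\delta$ and the same innovations.
Afterwards, let
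\[
r_t'=\sigma_t'\zeta_t+x_t,
\]
where $\lambda'$ and $\sigma'>0$ are computed from $r'$ with level $a+\delta$.
The predictable shift $x_t$ vanishes outside the intervals $(-2L_i,-L_i]$. We
call its restriction to the $i$th interval \emph{round $i$}. With
$e_t:=(\sigma_t'-\sigma_t)\zeta_t$ and $\Delta_t:=\lambda_t'-\lambda_t$,
\begin{equation}\label{Delta}
\Delta_t=\delta+\sum_{j\ge1}b_j(x_{t-j}+e_{t-j}),\qquad
\|e_t\|^2\le\sum_{k\ge0}\gamma^k\|\Delta_{t-k}\|^2.
\end{equation}
The $e_t$ are martingale differences.

Let $G_i:=\{k:2L_i\le k<2L_{i-1}\}$. We choose round $i$ so that, for
$0\le j<J$,
\begin{equation}\label{match}
c\sum_{k=L_i}^{2L_i-1}k^{d-1-j}x_{-k}
=-\delta\one\{i=j=0\}-c\sum_{k\in G_i}k^{d-1-j}e_{-k}.
\end{equation}
The right-hand side is $\F_{-2L_i}$-measurable. Its norm is at most
$Cy_iL_i^{-j}$, where
\[
y_i:=|\delta|\one\{i=0\}+L_i^{d-1/2}\sup_{k\in G_i}\|e_{-k}\|.
\]
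To solve \eqref{match}, take $x_{-k}=L_i^{-d}\sum_{j'<J}\phi_{j'}(k/L_i)^{d-1-j'}$.
After multiplication of equation $j$ by $L_i^j/c$, the matrix of the system for
$\phi$ converges to the Gram matrix of the functions $v\mapsto v^{d-1-j}$ on
$[1,2]$, which is nonsingular. Hence, for $L_i\le k<2L_i$,
\begin{equation}\label{xbound}
\|x_{-k}\|\le Cy_iL_i^{-d}.
\end{equation}
Any $L_i$ of the weights $b_j$ sum to at most $CL_i^d$. So round $i$ contributes
at most $Cy_i$ to the norm of any $\Delta_t$ through the $x$-terms of
\eqref{Delta}.

For finite $T$, the number $\sup_{t\le T}\|\Delta_t\|$ is finite, and
\eqref{Delta} gives
\[
(1-\sqrt q)\sup_{t\le T}\|\Delta_t\|\le|\delta|+C\sum_{i:\,-2L_i<T}y_i.
\]
Taking $T=-2L_0,-2L_1,\dots$ in turn, and finally $T=n$, we obtain
\begin{equation}\label{apriori}
y_i\le C|\delta|\quad(0\le i\le i_*),\qquad
\sup_{t\le n}\|\Delta_t\|\le C|\delta|\le C.
\end{equation}

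\smallskip\noindent\emph{(b) The shifts cannot be detected.}
The process $r'$ is the stationary solution with level $a+\delta$, evaluated at
the innovations $\zeta_t':=\zeta_t+x_t/\sigma_t'$. The shift is predictable and
affects finitely many times, so $\zeta$ and $\zeta'$ generate the same
filtration. By the chain rule, the relative entropy of the law of $\zeta'$ with
respect to that of $\zeta$ is $\frac12\sum_t\E(x_t/\sigma_t')^2$. By
\eqref{xbound}, \eqref{apriori} and $\sigma_t'^2\ge\nu$, this is at most
\[
C\delta^2L_0^{1-2d}\le Cn^{-2\eta+\eta(1-2d)}\to0.
\]
Let $Q^n$ be the law of $(r_1',\dots,r_n')$. Pinsker's inequality gives
$\|Q^n-P_{a+\delta}^n\|_{\mathrm{TV}}\to0$, uniformly in $a$ and $\delta$.

\smallskip\noindent\emph{(c) Each round gains a power of $n$.}
Put $T_i:=-2L_{i+1}$ for $i<i_*$, and $T_{i_*}:=n$. Define
\[
U_i:=\sup\{\|\Delta_t\|:-3L_i<t\le T_i\}.
\]
We claim that
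\begin{equation}\label{rec}
U_{i+1}\le Cn^{-2}+n^{-\beta}U_i\qquad(0\le i<i_*).
\end{equation}
Fix $i<i_*$ and $t$ with $-4L_{i+1}<t\le T_{i+1}$. By \eqref{Delta}, $\Delta_t$
is the sum of
\begin{equation}\label{groups}
\sum_{l=0}^i\Bigl(\delta\one\{l=0\}+\sum_{k\in G_l}b_{t+k}e_{-k}
+\sum_{k=L_l}^{2L_l-1}b_{t+k}x_{-k}\Bigr),
\end{equation}
the contribution of round $i+1$, and $\sum_{-2L_i<s<t}b_{t-s}e_s$. Later rounds
have not yet begun.

In \eqref{groups} we have $|t|\le4L_{i+1}\le k/2$, so that
\[
b_{t+k}=c\sum_{j<J}\binom{d-1}{j}t^jk^{d-1-j}+O\bigl(|t|^Jk^{d-1-J}\bigr).
\]
The polynomial terms cancel by \eqref{match}. By the orthogonality of the $e_s$
and by \eqref{xbound}, the $l$th bracket has norm at most
$Cy_l(|t|/L_l)^J\le Cn^{-\alpha J}\le Cn^{-2}$.

The contribution of round $i+1$ has norm at most $Cy_{i+1}$. By the second part
of \eqref{Delta} and by \eqref{apriori},
$y_{i+1}\le Cn^{d-1/2}(U_i+\gamma^{n/2})$. Therefore
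\begin{equation}\label{ineq}
\|\Delta_t\|\le Cn^{-2}+Cn^{d-1/2}U_i+
\Bigl(\sum_{-2L_i<s<t}\ \sum_{k\ge0}b_{t-s}^2\gamma^k
\|\Delta_{s-k}\|^2\Bigr)^{1/2}.
\end{equation}

Let $W(v):=\sup\{\|\Delta_t\|:v<t\le T_{i+1}\}$ and
$n_1:=\lfloor n/\log^2n\rfloor$. Take $-4L_{i+1}\le v\le-3L_{i+1}$ and
$t>v+n_1$. Split the double sum in \eqref{ineq} into three parts.
\begin{itemize}
\item The terms with $s-k>v$ contribute at most $qW(v)^2$.
\item The terms with $-3L_i<s-k\le v$ have $(t-s)+k>n_1$. Their weights sum to
at most $Cn_1^{2d-1}$, so they contribute at most $Cn_1^{2d-1}U_i^2$.
\item The terms with $s-k\le-3L_i$ have $k>L_i$. By \eqref{apriori}, they
contribute at most $C\gamma^n$.
\end{itemize}
Hence
\[
W(v+n_1)\le\sqrt q\,W(v)+Cn^{-2}+Cn_1^{d-1/2}U_i.
\]
Iterate this $\lfloor\log^2n\rfloor$ times, starting from $W(-4L_{i+1})\le C$.
The argument advances by at most $n\le L_{i+1}$, and $W$ is non-increasing.
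Since $U_{i+1}=W(-3L_{i+1})$, this proves \eqref{rec}. As $U_0\le C$ and
$\beta i_*\ge2$, we conclude that $U_{i_*}\le Cn^{-2}$.

\smallskip\noindent\emph{(d) The observed samples are close.}
No shift is applied after time $0$. Let $\bar\sigma_t$ be the volatility of the
primed model, computed from $r_s'$ for $s\le0$ and from $r_s$ for $s\ge1$. By
\eqref{Delta}, the corresponding index at any time $s$ is
$\lambda_s+\E[\Delta_s\mid\F_0]$. By \eqref{lip}, Jensen's inequality and (c),
\[
\E(\bar\sigma_t-\sigma_t)^2\le C(U_{i_*}^2+\gamma^n)\le Cn^{-4}
\qquad(1\le t\le n).
\]
If $x,y\ge\sqrt\nu$, the relative entropy of $\mathcal N(0,x^2)$ with respect to
$\mathcal N(0,y^2)$ is at most $3(x-y)^2/(2\nu)$. Condition on $\F_0$, apply the
chain rule, and use the convexity of relative entropy. The relative entropy of
$P_a^n$ with respect to $Q^n$ is then at most $Cn^{-3}$. Together with (b) and
Pinsker's inequality, this proves \eqref{tv}.

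\smallskip\noindent\emph{(e) The consequence for estimators.}
Put $\delta_n:=n^{d-1/2-\eta/2}$ and $f_n(a):=P_a^n(|\check a_n-a|<\delta_n/2)$.
The events defining $f_n(a)$ and $f_n(a+\delta_n)$ are disjoint. By \eqref{tv}
with $\eta/2$ in place of $\eta$, we have $f_n(a)+f_n(a+\delta_n)\le1+o(1)$,
uniformly in $a$. Hence $\limsup_n\int_{\mathcal I}f_n\le|\mathcal I|/2$ for
every bounded interval $\mathcal I$. By Fatou's lemma, the set
$\{a:f_n(a)\to1\}$ occupies at most half of every such interval. By Lebesgue's
density theorem, it is a null set. It contains every $a$ at which
$n^{1/2-d+\eta}(\check a_n-a)$ is tight.
\end{proof}

\end{document}
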